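\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}[2]{\overline{\mathrm{M}}_{#1,#2}}
\newcommand{\Mb}[1]{\overline{\mathrm{M}}_{#1}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\pEff}{\overline{\operatorname{Eff}}}
\newcommand{\nc}{\mathrm{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\title[Boundary strata and faces of pseudoeffective cones]{Boundary Strata and Faces of the Pseudoeffective Cones of $\M{g}{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the position of boundary strata in the pseudoeffective cones of $\M{g}{n}$, in every dimension and for dual graphs of arbitrary shape. (1) The smallest face containing a stratum is generated by finitely many strata, unless the general curve has a four-pointed rational component or an elliptic tail attached to a three-pointed rational component. (2) A stratum spans an extremal ray if its components with moduli have genus at least two; rational tails and certain elliptic components may also be allowed. (3) For every $m\ge4$ there are non-extremal strata whose only component with moduli of genus less than two is an $m$-pointed rational curve. The main tools are nef classes of higher codimension, built from the Hodge bundles of double covers, which control the tangent planes of positive currents.
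\end{abstract}

\maketitle

\section{Introduction}

The boundary strata $\Delta_\Gamma$, indexed by stable graphs, are the most visible effective cycles on $\M{g}{n}$. Two questions about them run through the literature on the cones $\Eff_d(\M{g}{n})$ of effective $d$-cycles and their closures $\pEff_d(\M{g}{n})$. The first, raised by Fulton in genus zero, asks how much of the cone the strata generate. They fail to generate it for divisors \cite{Ver02} and, by a recent theorem of Alexeev \cite{Ale26}, also for curves. The second asks which strata span extremal rays. Following work of Chen and Coskun \cite{CC15}, Blankers \cite{Bla22} conjectured that all of them do. Choi found exceptions among the one-dimensional strata \cite{Cho25}, and proved the conjecture for strata of rational tails type \cite{Cho26}.

We treat both questions for graphs with any number of cycles and any distribution of the genus. A vertex has \emph{type} $(h,m)$ if it has genus $h$ and carries $m$ half-edges, legs included. It is \emph{moving} if its type is not $(0,3)$. Let $\mu(\Gamma)$ be the partition of $\dim\Delta_\Gamma$ formed by the dimensions of the moduli spaces of the moving vertices. Our first theorem says that, although the strata do not generate the cone, they generate the face through a stratum.

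\begin{thm}\label{thm:face}
Let $\Gamma$ be a stable graph, let $d=\dim\Delta_\Gamma$, and assume:
\begin{equation}\label{eq:star}
\text{no vertex has type $(0,4)$, and no vertex of type $(1,1)$ is adjacent to one of type $(0,3)$.}
\end{equation}
Then the smallest face of $\pEff_d(\M{g}{n})$ containing $[\Delta_\Gamma]$ is generated by finitely many boundary strata $\Delta_{\Gamma'}$, all with $\mu(\Gamma')=\mu(\Gamma)$.
\end{thm}

The statement becomes false if vertices of type $(0,4)$ are allowed (Remark~\ref{rmk:sharp}). Second, we prove Blankers's conjecture, in a stronger form, for a large class of graphs.

\begin{thm}\label{thm:extremal}
Let $\Gamma$ be a stable graph such that
\begin{enumerate}
\item every vertex of genus $0$ is trivalent or lies on a rational tail, and
\item every vertex of genus $1$ has no loop, and either carries a leg or a rational tail, or is adjacent to a vertex of genus at least $2$.
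\end{enumerate}
Then $[\Delta_\Gamma]$ spans an extremal ray of the pseudoeffective cone.
\end{thm}

In particular, a stratum is extremal whenever its moving vertices have genus at least $2$. Third, condition (1) cannot be replaced by any lower bound on the valence of the rational vertices.

\begin{thm}\label{thm:counter}
Let $m\ge4$. For all sufficiently large $g$ there is a boundary stratum of $\Mb{g}$ with one vertex of type $(0,m)$, whose other moving vertices have genus at least $2$, and which does not span an extremal ray, even of the effective cone.
\end{thm}

For comparison, the following strata were known to be extremal.
\begin{itemize}
\item Boundary divisors; see \cite{CC15}.
\item Codimension two strata of $\Mb{g}$, and a family of strata of higher codimension \cite{CC15}.
\item All strata of $\M{0}{n}$ \cite{Sch15,Bla22}.
\item Strata of rational tails type \cite{Bla22}, \cite[Theorem 1.2]{Cho26}.
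\item Several families of one-dimensional strata \cite{Cho25}.
\end{itemize}
Apart from the cases of divisors and curves, these results concern the effective cone rather than its closure. Over $\mathbb C$, Theorem~\ref{thm:extremal} contains the third and fourth items and extends them to the closure. We do not obtain a full classification. In particular, we do not know whether condition (2) of Theorem~\ref{thm:extremal}, or the second half of \eqref{eq:star}, is needed.

We now describe the method. Chen and Coskun locate the summands of an effective cycle by means of a morphism that contracts it, and Choi replaces the morphism by a nef divisor. Divisors see little of a stratum with many nonseparating nodes, so we use nef classes of higher codimension. A pseudoeffective class is represented by a positive current, and each nef class that vanishes on it restricts the tangent planes of that current. Restricting tangent spaces through the vanishing of Chern forms of the Hodge bundle is an idea of Keel and Sadun \cite{KS03}. The new ingredient is a product of $\psi$-classes with the top Chern class of a Prym--Hodge bundle, which detects the number of special points on a moving component. Played against the usual Hodge bundle, it forces the tangent planes to be those of strata.

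Theorem~\ref{thm:extremal} then becomes a statement about relations among strata, which we prove by removing one vertex at a time. Rational tails are handled by the argument of \cite{Cho26}. The examples in Theorem~\ref{thm:counter} use the parity construction of Cai, F\"urer and Immerman \cite{CFI92}, together with the expansion of the graph polynomial by orientations used in \cite{AT92}.

Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:currents} sets up the currents. Section~\ref{sec:diff} contains two lemmas on a single curve. The nef classes are introduced in Section~\ref{sec:nef}, and relations among strata are studied in Section~\ref{sec:indep}. The main theorems are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We work over $\mathbb C$, and regard the stack $\M{g}{n}$ as a compact K\"ahler orbifold. Numerical groups $\nc_d$ have real coefficients. We write $\alpha\le\beta$ if $\beta-\alpha$ is pseudoeffective. The smallest face containing $\beta$ consists of the nonnegative multiples of the classes $\alpha$ with $0\le\alpha\le\beta$. From now on, \emph{extremal} refers to the pseudoeffective cone. The class $\kappa=12\lambda+\psi-\delta$ is ample \cite{Cor93}, so $\kappa^d$ is positive on $\pEff_d\setminus\{0\}$ \cite{FL17}.

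\subsection{Dual graphs and boundary strata}
For a vertex $v$ of type $(g_v,n_v)$ put
\[ \Mb{v}=\M{g_v}{n_v},\qquad d_v=3g_v-3+n_v,\qquad \chi_v=2g_v-2+n_v=d_v-g_v+1. \]
The stratum $\Delta_\Gamma$ is the image of the gluing map from $\prod_v\Mb{v}$, and we pull objects back to this product without comment. A \emph{rational tail} is a tree of genus $0$ vertices joined to the rest of the graph by one edge.

\subsection{Hodge bundles and positivity}
We use the following facts.
\begin{enumerate}
\item[(P1)] The class $\psi_{n+1}$ on the universal curve $\pi:\M{g}{n+1}\to\M{g}{n}$ is nef, with exceptional locus in the boundary \cite[Theorem 0.4]{Kee99}. The class $\kappa-\lambda$ is nef on $\Mb{g}$ \cite{CH88} and zero on $\M{1}{1}$ and $\M{0}{3}$. Since $\kappa=\pi^*\kappa+\psi_{n+1}$, it is nef on every $\M{g}{n}$, with exceptional locus in the boundary if $n\ge1$ and $(g,n)\ne(1,1)$.

\item[(P2)] Let $\mathrm H_{g,n}$ be the stack of admissible $\Z/2$-covers of stable $n$-pointed curves, branched at all the markings. It is smooth and proper, and flat over $\M{g}{n}$ \cite{ACV03}. Let $F$ be either the Hodge bundle $E$ on $\M{g}{n}$, or the anti-invariant part $E^-$ of the Hodge bundle of the cover on $\mathrm H_{g,n}$. Then $F$ is nef \cite{Fuj78}, and $c(F)c(F^\vee)=1$ \cite{Mum83}. Hence $c_\rho(F)$ is the pushforward of $c_1(\OO(1))^{\operatorname{rk}F-1+\rho}$ from the bundle $\PP(F)$ of rank one quotients. On a boundary stratum, $F$ is an extension of a trivial bundle by the sum $F'=\bigoplus_vF_v$ of the corresponding bundles of the components, and the same statements hold for $F'$.

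\item[(P3)] On an open stratum, the Hodge metric identifies points of $\PP(F')$ with lines $\mathbb C\omega\subset F'_y$. At such a point the curvature of $\OO(1)$ is, up to positive constants, the sum of the Fubini--Study form in the fibre direction and the form $\sum_u|\omega u|^2$ \cite{Gri70}. Here $u$ runs over an orthonormal basis of $F'_y$, the quadratic differential $\omega u$ is viewed as a cotangent vector of the stratum, and $|\ell|^2=i\,\ell\wedge\bar\ell$.
\end{enumerate}

\section{Lemmas on pseudoeffective classes}\label{sec:currents}

Let $\alpha\in\pEff_d(\M{g}{n})$ be the limit of effective cycles $Z_j$. Lift their volume measures, by their tangent planes, to the Grassmann bundle of complex $d$-planes in the tangent bundle. The masses are bounded, so a subsequence converges to a measure $\sigma$. Integrating forms against $\sigma$ gives a closed positive current $T=\lim Z_j$, which pairs with algebraic classes as $\alpha$ does. We fix these choices. \emph{Almost every plane of $\alpha$} means almost every with respect to $\sigma$.

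Let $S$ be a smooth locally closed subvariety. By the Skoda--El Mir theorem and the support theorem \cite[III.2]{Dem}, the current $1_ST$ is closed, and almost every plane based at a point of $S$ is tangent to $S$. Summing over open strata, we get $T=\sum_ST_S$. Each $T_S$ comes from a closed positive current on the normalized closure $\overline S$, with no mass on the boundary.

Call a metric on a line bundle over $\overline S$ \emph{good} if it is smooth with semipositive curvature on $S$, and its local weights $-\log|e|^2$ are bounded above near the boundary. The Hodge metric on $\OO(1)$ over $\PP(F')$ is good, because Hodge norms are bounded below. A nef bundle whose exceptional locus lies in the boundary has its augmented base locus there \cite[Theorem 1.4]{Bir17}. It therefore has a good metric with K\"ahler curvature on $S$. Using (P1), we fix good metrics on each stratum as follows:
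\begin{itemize}
\item on $\kappa$, with K\"ahler curvature;
\item on $\psi_a$, with curvature K\"ahler along the factor containing $a$, if that factor remains stable when $a$ is forgotten;
\item on $\kappa-\lambda$, with curvature K\"ahler along every factor other than $\M{1}{1}$. We will not need this metric on the open stratum of $\Mb{g}$.
\end{itemize}

\begin{lem}\label{lem:mass}
Let $R$ be a closed positive current of bidimension $(m,m)$ on $\overline S$, or on a projective bundle over it, and let $L_1,\dots,L_m$ be nef. Then $\{R\}\cdot L_1\cdots L_m\ge0$. If the $L_i$ have good metrics with curvatures $\theta_i$, then this number is at least the integral of $R\wedge\theta_1\wedge\dots\wedge\theta_m$ over the complement of the boundary.
\end{lem}

\begin{proof}
Fix a K\"ahler form $\eta$ and $\epsilon>0$. Each $L_i$ has a smooth weight $\phi_i'$ with curvature $\ge-\epsilon\eta$, which gives the first claim. Let $\phi_i$ be the weight of the good metric. Choose a smooth function $f$ off the boundary which tends to $-\infty$ at the boundary and has $dd^cf\ge-\eta$. The regularized maximum of $\phi_i+\epsilon f$ and $\phi_i'-C$ is a smooth weight on $L_i$ with curvature $\ge-\epsilon\eta$. For large $C$ it equals $\phi_i+\epsilon f$ near a given compact set $K$ disjoint from the boundary. Hence
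\[ \{R\}\cdot\prod_i(L_i+\epsilon\eta)\ \ge\ \int_KR\wedge\theta_1\wedge\dots\wedge\theta_m. \]
Let $\epsilon\to0$ and enlarge $K$.
\end{proof}

Now let $Y$ be $\M{g}{n+k}$ or $\mathrm H_{g,n+k}$, with $k\ge0$. Let $q:Y\to\M{g}{n}$ be the natural flat map, and let $F$ be the bundle of (P2) on $Y$. A \emph{test class} is a product
\[ \nu=c_\rho(F)\,L_1\cdots L_m,\qquad\rho+m=d+k, \]
where each $L_i$ is $\kappa$, $\kappa-\lambda$, or the $\psi$-class of one of the $k$ new markings.

\begin{lem}\label{lem:test}
Suppose that $0\le\alpha\le\beta$ and $\nu\cdot q^*\beta=0$. Then almost every plane $W$ of $\alpha$ has the following property. Let $y\in Y$ lie over the base point of $W$, with no component contracted by $q$. Let $W'$ be the preimage of $W$ in the tangent space of the stratum through $y$. Then for every $\omega\in F'_y$ the form
\[ \Bigl(\sum_u|\omega u|^2\Bigr)^{\rho}\wedge\theta_1\wedge\dots\wedge\theta_m \]
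vanishes on $W'$.
\end{lem}

\begin{proof}
By (P2), $\nu$ is nonnegative on pseudoeffective classes, so $\nu\cdot q^*\alpha=0$. A subsequence of $q^*Z_j$ converges to a current $T'=\sum T'_{S'}$, where $S'$ runs over the open strata of $Y$. Apply Lemma~\ref{lem:mass} to the pullback of $T'_{S'}$ to $\PP(F')$. Each $T'_{S'}$ pairs nonnegatively with $\nu$, hence pairs to zero, and so the corresponding curvature integral vanishes.

Near $y$, the map $q$ has the form $(t,z,z')\mapsto(t_1^{a_1},\dots,t_e^{a_e},z)$, where the $t_i$ smooth the nodes and $z'$ records the new markings. Thus $T'$ is locally pulled back from a current in the variables $(t,z)$, whose pushforward is a positive multiple of $T$. Restricting to $t=0$ shows that $T'_{S'}$ is a positive multiple of the pullback of $T_S$ under the submersion $S'\to S$. By (P3), for almost every $W$ the displayed form vanishes for almost all $(y,\omega)$. By continuity it vanishes for all of them.
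\end{proof}

\section{Products of differentials}\label{sec:diff}

In this section $(C,D)$ is a smooth stable pointed curve of genus $g$, with canonical bundle $K$, and $\chi=2g-2+|D|$. The cotangent space of the moduli space is $Q=H^0(K^2(D))$. A subspace $W\subset Q^*$ is \emph{vertical} if it annihilates $H^0(K^2)$.

\begin{lem}\label{lem:jac}
Let $W\subset Q^*$ have dimension $e$, and put $j=\max(0,e-\chi+1)$. For general $\omega\in H^0(K)$, the map $\omega H^0(K)\to W^*$ has rank at least $j$. If the rank equals $j$, then either $W=Q^*$, or $j=0$ and $W$ annihilates all products of two holomorphic differentials.
\end{lem}

\begin{proof}
The annihilator of $\omega H^0(K)$ has dimension $\chi-1$, which gives the inequality. The case of equality with $j=0$ is clear. If equality holds and $j\ge1$, then $W^\perp\subset\omega H^0(K)$ for general $\omega$. For $g\ge2$ the zeros of $\omega$ move, so $W^\perp=0$. For $g\le1$ we have $e\ge\chi\ge\dim Q$.
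\end{proof}

\begin{defn}
Let $i$ be an integer with $2i\le\chi$. A \emph{Prym datum of index $i$} is a triple $(A,M,\omega)$, where
\begin{itemize}
\item $A$ is a reduced divisor of degree $\chi-2i$, disjoint from $D$;
\item $M$ is a line bundle with $M^2\cong K^2(D-A)$ and $h^0(M)=\max(i,0)$;
\item $\omega$ is a nonzero section of $M(A)$ with no zero on $A$.
\end{itemize}
\end{defn}

Here $\deg M=g-1+i$. The bundle $M(A)\otimes K^{-1}$ is a square root of $\OO(D+A)$, so it defines a double cover branched along $D+A$. The anti-invariant differentials of this cover form the space $H^0(M(A))$, of dimension $\chi-i$. Since $\omega$ has no zero on $A$, inside $H^0(K^2(D+A))$ we have
\begin{equation}\label{eq:meet}
\omega H^0(M(A))\cap Q=\omega H^0(M).
\end{equation}

\begin{lem}\label{lem:prym}
Let $W\subset Q^*$ and $2i\le\chi$. In each of the following cases there is a Prym datum of index $i$ such that $\omega H^0(M)\to W^*$ is injective:
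\begin{enumerate}
\item $i\le0$;
\item $i=1$, $W\ne0$ and $(g,|D|)\ne(2,0)$;
\item $i=2$, $W$ is vertical and $\dim W\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
The translates of a theta divisor by the $2$-torsion points have no common point \cite[II.1]{Mum83b}. Adding or subtracting points, we get:
\begin{equation}\label{eq:theta}
\text{every line bundle on $C$ has a twist by a $2$-torsion bundle with $h^0=0$ or $h^1=0$.}
\end{equation}
Once $A$ and $M$ are chosen, a general section of $M(A)$ has no zero on $A$. For $i\ge0$ this holds because $h^1(M)=0$, and for $i<0$ because $\deg M(A)\ge2g$. With \eqref{eq:theta}, this proves (1).

Let $i\ge1$. The pairs $(A,M)$, with $A$ an arbitrary effective divisor of degree $\chi-2i$ and $M^2\cong K^2(D-A)$, form an \'etale cover $\mathcal P$ of a symmetric product of $C$. It is irreducible if $\deg A>0$, since the Abel--Jacobi map is surjective on fundamental groups. The condition that $h^1(M)=0$ and that $\omega H^0(M)\to W^*$ be injective for some $\omega$ is open on $\mathcal P$. So it suffices to satisfy it at one point. In particular, we may replace $D$ by a subset $D'$ with $2g-2+|D'|\ge2i$, by adding $D-D'$ to $A$.

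(2) If $h^0(M)=1$ and $B$ is the divisor of the section, then $H^0(M)\cdot H^0(M(A))=H^0(K^2(D-B))$. It suffices to find two such divisors $B,B'$ which are disjoint and satisfy $H^1(K^2(D-B-B'))=0$. Indeed, the two subspaces then span $Q$, so one of them is not annihilated by $W$. For $g=0$ there is nothing to do. For $(g,|D|)=(1,2)$, take distinct points with $2B\sim2B'\sim D$. In the remaining cases $\deg A>0$ and $g+|D|\ge3$. Fix $B$, and impose on $(A',M')\in\mathcal P$ the conditions
\[ h^0(M'(-x))=0\ \text{ for all }x\in B,\qquad h^1(K^2(D-B)\otimes M'^{-1})=0. \]
The Euler characteristics of these bundles are $0$ and $g+|D|-3\ge0$. By \eqref{eq:theta}, each condition defines a nonempty open subset of $\mathcal P$, so they can be met together.

(3) Suppose first that $g\ge2$. Choose $D'\subset D$ with two points such that $H^0(K^2(D'))/H^0(K^2)$ injects into $W^*$, and replace $D$ by $D'$. Choose $A$ disjoint from $D'$, and by \eqref{eq:theta} choose $M$ such that $M(-D')$ has no cohomology. Then $H^0(M)\to M|_{D'}$ is bijective. Any $\omega\in H^0(M)\subset H^0(M(A))$ without zeros on $D'$ has the required property.

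If $g\le1$, we can forget points until $\chi=4$, keeping the dimension of the image of $W$ at least $2$. So assume $\chi=4$ and $\dim W=2$. Then $A=0$ and $h^0(M)=2$. Let $V=\operatorname{Sym}^2H^0(M)\subset Q$. We claim that $M$ can be chosen so that $W\to V^*$ is injective. For $g=0$ we have $V=Q$. For $g=1$, write $D=x_1+\dots+x_4$, and choose among the four square roots of $\OO(D)$ one which is not of the form $\OO(x_1+x_k)$ with $k\ne1$. Then $Q=V\oplus H^0(K^2)$, and the claim follows because $W$ is vertical. Now $W^\perp\cap V$ is spanned by a product $uu'$, and we take $\omega$ proportional to neither $u$ nor $u'$.
\end{proof}

\section{Nef classes vanishing on a boundary stratum}\label{sec:nef}

Let $\Gamma$ satisfy \eqref{eq:star}, with $d=\dim\Delta_\Gamma>0$ and $(g,n)\ne(1,1),(2,0)$. Let $r$ be the number of moving vertices, $H$ the sum of their genera, and $s$ the number of vertices of type $(1,1)$. Each vertex of type $(1,1)$ is then adjacent to a moving vertex of another type. Fix a class $\alpha$ with $0\le\alpha\le[\Delta_\Gamma]$.

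Consider a plane $W$ of $\alpha$, tangent to the open stratum through its base point. Let $\Lambda$ be the graph of that stratum. For a vertex $w$ of $\Lambda$, let $(C_w,D_w)$ be the normalized component, and put $Q_w=H^0(K_w^2(D_w))$. Thus $W\subset\bigoplus_wQ_w^*$.

\begin{defn}
A \emph{frame} of $W$ is a family of subspaces $U_w\subset Q_w$ such that $\bigoplus U_w\to W^*$ is bijective. Its \emph{degree} is $e=(e_w)$, where $e_w=\dim U_w$. Its \emph{slice} $W_w\subset Q_w^*$ is the projection of the subspace of $W$ annihilated by all $U_{w'}$ with $w'\ne w$.
\end{defn}

The slice has dimension $e_w$. We may replace $U_w$ by any subspace of $Q_w$ mapping isomorphically to $W_w^*$, and the result is again a frame. If $\eta_w$ are K\"ahler forms on the factors, then $\bigwedge\eta_w^{e_w}$ is positive on $W$ exactly when $W$ has a frame of degree $e$.

\begin{prop}\label{prop:tests}
For almost every plane $W$ of $\alpha$, every frame has the following properties.
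\begin{enumerate}
\item The partition formed by the positive $e_w$ refines $\mu(\Gamma)$.
\item For all $\omega_w\in H^0(K_w)$ we have $\sum_w\dim\bigl(U_w\cap\omega_wH^0(K_w)\bigr)\le H$.
\item Suppose that each $(C_w,D_w)$ is given a Prym datum $(A_w,M_w,\omega_w)$ of index $i_w\le\min(e_w,\chi_w-e_w)$, with $\omega_wH^0(M_w)\subset U_w$. Then $\sum_wi_w\le r-H$.
\item At least $s$ vertices $w$ of type $(1,1)$ have $e_w=1$.
\end{enumerate}
\end{prop}

\begin{proof}
There are countably many test classes. We may therefore assume that $W$ satisfies the conclusion of Lemma~\ref{lem:test} for all those which vanish on $q^*[\Delta_\Gamma]$.

(1) Add one marking $a_w$ on each $C_w$ with $e_w>0$, and take $\nu=\prod_w\psi_{a_w}^{e_w+1}$. Its form is positive on $W'$, so $\nu\cdot q^*[\Delta_\Gamma]\ne0$. Hence the new markings can be distributed among the vertices $v$ of $\Gamma$ so that the numbers $e_w$ assigned to $v$ add up to $d_v$.

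(2) If the sum exceeds $H$, the form of $c_{H+1}(E)\kappa^{d-H-1}$ is positive on $W$ at $\omega=(\omega_w)$. But $c_{H+1}(E)$ vanishes on $\Delta_\Gamma$ by (P2).

(3) Add the $k=\sum|A_w|$ points of the $A_w$ as new markings. The double covers of the $C_w$ glue to a point $y\in\mathrm H_{g,n+k}$, ramified at every node. By the assumption on $i_w$ we have $0\le e_w-i_w\le|A_w|$. Select $e_w-i_w$ points of each $A_w$, and put
\[ \nu=c_\rho(E^-)\prod_{a\text{ selected}}\psi_a,\qquad\rho=\sum_w(\chi_w-i_w). \]
There are $l=d-\sum i_w$ selected points, and $\rho+l=d+k$. By \eqref{eq:meet}, we can enlarge $U_w+\omega_wH^0(M_w(A_w))$ to a subspace $U_w'\subset H^0(K_w^2(D_w+A_w))$ of dimension $e_w+|A_w|$, with $U_w'\cap Q_w=U_w$. The $U'_w$ form a frame of $W'$. The Hodge form at $\omega=(\omega_w)$ accounts for $\chi_w-i_w$ dimensions of $U'_w$. The K\"ahler forms of the selected points account for the other $e_w-i_w$. So the form of $\nu$ is positive on $W'$, and $\nu\cdot q^*[\Delta_\Gamma]\ne0$.

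It remains to show that this forces $l\ge d+H-r$. Take a component of $q^{-1}(\Delta_\Gamma)$ on which $\nu\ne0$. At a vertex $v$ of $\Gamma$, let $k_v$ be the number of new markings and $l_v\le k_v$ the number of selected ones. Let $u_v$ be the number of unramified half-edges, and $p_v$ the rank of $E^-_v$. Counting degrees on the factor of $v$ gives
\[ d_v+k_v\le l_v+p_v. \]
If the cover of this component is connected, then $2p_v=\chi_v+k_v-u_v$, and so
\begin{equation}\label{eq:cost}
l_v\ \ge\ 2l_v-k_v\ \ge\ 2d_v-\chi_v+u_v\ =\ d_v+g_v-1+u_v.
\end{equation}
If it is disconnected, then $k_v=0$ and $p_v=g_v$, so $d_v\le g_v$. A moving vertex of this kind has type $(1,1)$, and $l_v=0$ falls short of $d_v+g_v-1$ by one. But its node is unramified. It contributes one to $u_{v'}$ for the neighbour $v'$, which is moving and satisfies \eqref{eq:cost}. Summing over the moving vertices gives $l\ge d+H-r$.

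(4) Assume $s\ge1$. Then $r\ge2$, so $\Lambda$ has at least two vertices by (1). The class $(\kappa-\lambda)^{d-s+1}\kappa^{s-1}$ vanishes on $\Delta_\Gamma$, since $\kappa-\lambda$ is zero on $\M{1}{1}$. Its form is positive on $W$ unless the $e_w$ of the vertices not of type $(1,1)$ add up to at most $d-s$.
\end{proof}

\section{Relations among boundary strata}\label{sec:indep}

Let $X$ be a product of spaces $\M{g_i}{P_i}$. The label sets $P_i$ are disjoint, and nonempty if there is more than one factor.

\begin{defn}
A \emph{coloured graph} $G$ in $X$ consists of a stable graph for each factor, whose vertices are declared \emph{moving} or \emph{fixed}. We require that every edge have a moving endpoint, and that no moving vertex have type $(0,3)$. The class $[G]\in\nc_*(X)$ is the pushforward, under gluing, of the product of $[\Mb{v}]$ over the moving vertices and of the point class over the fixed ones. We define $\mu(G)$ from the moving vertices as before.

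We call $G$ \emph{admissible} if every moving vertex has genus at least $2$, or has genus $1$, no loop, and either a leg or a moving neighbour of genus at least $2$.
\end{defn}

Given a stable graph, contract all edges with both ends at vertices of type $(0,3)$, and declare the images of these vertices fixed. The class of the resulting coloured graph is a positive multiple of that of the stratum. Every coloured graph in $\M{g}{n}$ arises in this way.

For a moving vertex $u$, let $G-u$ be obtained by deleting $u$ with its legs and loops, and turning the other edges at $u$ into legs. If $G$ is admissible, so is $G-u$.

\begin{lem}\label{lem:extract}
Let $\mathcal G$ be a finite set of coloured graphs in $X$, and let $h\ge1$ be the largest genus of a moving vertex in them. Among the moving vertices of genus $h$, let $v\in G_0$ have the smallest valence. If $h=1$, assume that $v$ has a leg and no loop. Let $P$ be the set of legs of $v$, $\ell$ its number of loops, and $B$ the set of its other half-edges. Let $X'$ be the space in which $G_0-v$ lies, with new legs labelled by $B$. Then there is a linear map $\mathcal E:\nc_*(X)\to\nc_*(X')$ such that
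\[ \mathcal E[G]=\sum[G-u]\qquad\text{for all }G\in\mathcal G. \]
The sum is over the moving vertices $u$ of genus $h$ with legs $P$ and $\ell$ loops, and over the labellings of their other half-edges by $B$ for which $G-u$ lies in $X'$.
\end{lem}

\begin{proof}
If $\ell=0$, put $N=P\sqcup B$, and let $\xi:\M{h}{N}\times X'\to X$ be the gluing map. If $\ell>0$, put $N=P\sqcup B\sqcup\{*\}$, and let $\xi:\M{h}{N}\times\M{\ell}{1}\times X'\to X$ also attach a tail of genus $\ell$ at $*$. Define
\[ \theta=\begin{cases}
\lambda^{3h-3}\prod_{i\in P}\psi_i&\text{if }h\ge2,\ \ell=0,\\[2pt]
\bigl(\lambda^{3h-3}\,\Psi\prod_{i\in P}\psi_i\bigr)\times\psi^{2\ell-2}&\text{if }h\ge2,\ \ell>0,\\[2pt]
\lambda\prod_{i\in P\setminus\{p\}}\psi_i&\text{if }h=1.
\end{cases} \]
Here $p\in P$ is any leg, and $\Psi$ is a linear combination of $\psi$-classes such that
\begin{equation}\label{eq:dual}
\int_{\M{h}{N}}\lambda^{3h-3}\,\Psi\prod_{k\ne j}\psi_k=\delta_{j*}\qquad\text{for all }j\in N.
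\end{equation}
To see that $\Psi$ exists, put $t=|N|$. The matrix with entries $\int\lambda^{3h-3}\psi_i\prod_{k\ne j}\psi_k$ has a constant diagonal entry $a_t>0$ and a constant off-diagonal entry $b_t\ge0$. The dilaton and string equations give $a_t=(2h-3+t)a_{t-1}$ and $b_t=a_{t-1}+(t-2)b_{t-1}$. By induction $b_t<a_t$, so the matrix is invertible.

We show that a nonzero multiple of $\beta\mapsto\mathrm{pr}_{X'*}(\theta\cdot\xi^*\beta)$ is the required map. By the intersection formula for strata \cite[Appendix A]{GP03}, $\xi^*[G]$ is a sum over degenerations of $G$ with distinguished edges, the \emph{cuts}, which correspond to the nodes made by $\xi$. Every \emph{new} edge of the degeneration is a cut. Each \emph{old} cut, that is, each cut which is an edge of $G$, contributes the factor $-\psi-\psi'$. Only moving vertices can degenerate, and only they can carry classes of positive degree.

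Expand these factors and consider a nonzero term. Let $R$ be the part of the degeneration lying in $\M{h}{N}$. The power of $\lambda$ forces $R$ to contain a vertex $c$ of genus $h$, coming from a moving vertex $u$ of $G$. By the choice of $h$, the vertex $u$ has genus $h$. The rest of $R$ consists of rational trees, so $n_c\le|N|$, with equality only if $R=c$. Moreover $u=c$ unless $c$ has a new edge.

Call a half-edge of $c$ \emph{saturated} if it is a leg occurring in the product over $P$ in $\theta$, or an old cut whose $\psi$-factor is taken at $c$. The integrand must have top degree on $\Mb{c}$.

\emph{Case $h\ge2$, $\ell=0$.} The $\psi$-classes at $c$ must have degree $n_c$, so every half-edge is saturated. Hence $R=c=u$, and all cuts are old. The term is $(-1)^{|B|}a_{|N|}[G-u]$.

\emph{Case $h\ge2$, $\ell>0$.} Because of the factor $\Psi$, at most one half-edge is unsaturated. If $u=c$, then $n_u\le|N|<n_v$, against the choice of $v$. So $c$ has a new edge, and this is the unsaturated half-edge. Thus $R=c$ and all other cuts are old. By \eqref{eq:dual} the new edge is $*$. It joins $c$ to a rational vertex $c'$, and the factor $\psi^{2\ell-2}$ requires $\chi_{c'}\ge2\ell-1$. This is the value of $\chi$ for the whole tail. So the tail consists of $c'$ with $\ell$ loops, and the term is $(-1)^{|B|}[G-u]$.

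\emph{Case $h=1$.} The $\psi$-classes at $c$ have degree $n_c-1$, so exactly one half-edge is unsaturated. If $R\ne c$, it is an edge that is not a cut. Then $u=c$ and $n_u<|N|=n_v$, which is impossible. So $R=c$, the unsaturated half-edge is $p$, and all cuts are old. The term is $(-1)^{|B|}\frac{(|N|-1)!}{24}[G-u]$.

In each case, every $u$ and labelling as in the statement gives exactly one such term.
\end{proof}

\begin{prop}\label{prop:indep}
Suppose that $\sum a_G[G]=\sum b_G[G]$ with $a_G,b_G\ge0$, where $G$ runs over the isomorphism classes of coloured graphs in $X$ with a given partition $\mu$. If every $G$ with $a_G>0$ is admissible, then $a_G=b_G$ for all $G$.
\end{prop}

\begin{proof}
We use induction on the length of $\mu$. If $\mu$ is empty, there is only one graph. Otherwise, cancel terms so that no graph occurs on both sides. Suppose that some term remains. Since effective cycles have positive degree, both sides are then nonzero.

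Let $h$ be the largest genus of a moving vertex on either side. By admissibility $h\ge1$. If $h\ge2$, choose $v$ as in Lemma~\ref{lem:extract}. If $h=1$, every moving vertex on the left has genus $1$, a leg and no loop. Since all graphs have the same $\mu$, the smallest valence in genus $1$ occurs on the left, and we choose $v$ there.

Applying $\mathcal E$ gives a relation of the same kind in $X'$, with a shorter partition, and with at least one side nonempty. By induction, some graph occurs on both of its sides. Gluing $v$ back, we find a graph on both sides of the original relation. This is a contradiction.
\end{proof}

\section{Extremal boundary strata on $\M{g}{n}$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
The statement is trivial for $d=0$ and for the whole space, hence on $\M{1}{1}$. On $\Mb{2}$ the only other strata satisfying \eqref{eq:star} are the two boundary divisors, which span the pseudoeffective cone of divisors. So we are in the setting of Section~\ref{sec:nef}. It suffices to show that every $\alpha$ with $0\le\alpha\le[\Delta_\Gamma]$ is a nonnegative combination of strata with partition $\mu(\Gamma)$.

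Let $W$ be a plane of $\alpha$ satisfying Proposition~\ref{prop:tests}. Discarding a null set, we may also assume that its projection to $Q_w^*$ is tangent to the hyperelliptic locus whenever $C_w$ is hyperelliptic. By Noether's theorem, the products of holomorphic differentials span $H^0(K_w^2)$, or its invariant part in the hyperelliptic case. So a slice which annihilates these products is vertical.

\medskip
\textbf{Step 1.} \emph{For every frame, the positive $e_w$ are the parts of $\mu(\Gamma)$.}

Call $w$ active if $e_w>0$, and let $r'$ be the number of active vertices. Put $i_w=\min(1,\chi_w-e_w)$ if $w$ is active, and $i_w=0$ otherwise. Change the frame one vertex at a time, applying Lemma~\ref{lem:jac} to the current slice. This gives a frame of the same degree in which $U_w$ meets some $\omega_wH^0(K_w)$ in dimension at least $1-i_w$, for every active $w$. In the same way, Lemma~\ref{lem:prym}(1),(2) gives a frame of the same degree containing Prym data of indices $i_w$. Proposition~\ref{prop:tests}(2),(3) now yield
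\begin{equation}\label{eq:two}
r'-\sum_wi_w\le H,\qquad\sum_wi_w\le r-H.
\end{equation}
Hence $r'\le r$. By Proposition~\ref{prop:tests}(1), the positive $e_w$ are the parts of $\mu(\Gamma)$, and both inequalities in \eqref{eq:two} are equalities. Exactly $s$ parts are equal to $1$. So by Proposition~\ref{prop:tests}(4), $e_w=1$ only if $w$ has type $(1,1)$.

\medskip
\textbf{Step 2.} \emph{If $0<e_w<d_w$, then $g_w=1$, $e_w=d_w-1$, and the slice $W_w$ is vertical.}

Here $e_w\ge2$ by Step 1. Suppose that some $\omega H^0(K_w)$ has rank greater than $1-i_w$ on $W_w$. Change $U_w$ accordingly, and then change the other $U_{w'}$ as in Step 1. The new frame violates Proposition~\ref{prop:tests}(2), because the first inequality in \eqref{eq:two} is an equality. So by Lemma~\ref{lem:jac}, $W_w$ is vertical and $i_w=1$.

If $e_w\le\chi_w-2$, then Lemma~\ref{lem:prym}(3) provides a Prym datum of index $2$ at $w$. Treating the other vertices as in Step 1, we violate Proposition~\ref{prop:tests}(3). Hence $e_w=\chi_w-1$. For $g_w=0$ this means $e_w=d_w$. For $g_w\ge2$ it is impossible, since the vertical space has dimension $n_w\le\chi_w-2$. So $g_w=1$ and $e_w=d_w-1$.

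\medskip
\textbf{Step 3.} \emph{The class of the current.}

Let $T_\Lambda$ be the part of $T$ on the open stratum of $\Lambda$, lifted to $\prod_w\Mb{w}$. We compute its K\"unneth components.

Any two bases of $W^*$ are connected by single exchanges. So for fixed $W$ and $w$, the values of $e_w$ over all frames form an interval. By Steps 1 and 2, this interval is $\{0\}$ or is contained in $\{d_w-1,d_w\}$. Now let $\gamma_w$ be closed forms of type $(a_w,b_w)$ on the factors. If $\bigwedge\gamma_w$ is nonzero on $W$, then both $a$ and $b$ are degrees of frames. If $a\ne b$, some $\gamma_w$ therefore has degree $2d_w-1$. It is exact, since $H^1(\Mb{w},\mathbb Q)=0$. Thus only the components with $a=b=e$ occur, where $e$ is as in Steps 1 and 2.

Fix such an $e$. A factor with $e_w=0$ contributes a point, and one with $e_w=d_w$ contributes its fundamental class. Suppose that $0<e_w<d_w$. For $w'\ne w$, choose closed strongly positive forms $\gamma_{w'}$ of type $(e_{w'},e_{w'})$; such forms span the cohomology of this type. The pushforward $R$ of $T_\Lambda\wedge\bigwedge_{w'\ne w}\gamma_{w'}$ to $\Mb{w}$ is a closed positive $(1,1)$-current with no mass on the boundary. Let $j:\Mb{w}\to\M{1}{1}$ be the forgetful map, and let $\eta$ be a K\"ahler form on $\M{1}{1}$. Slices are vertical, so no frame of degree $e$ has $H^0(K_w^2)\subset U_w$. Hence $R\wedge j^*\eta=0$. Over the interior, $j$ is a submersion with connected fibres, so $R$ is an average of fibres \cite[III.2.C]{Dem}. Its class is therefore a multiple of the boundary divisor $j^{-1}(\infty)$, a stratum with one vertex of dimension $e_w$.

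So the component of degree $e$ is a multiple of a stratum with partition $\mu(\Gamma)$. Pairing with $\bigwedge\eta_w^{e_w}$ shows that the coefficient is nonnegative. Summing over $e$ and $\Lambda$ finishes the proof.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Let $F_2\subset\Mb{g}$ be the one-dimensional stratum given by a four-pointed rational curve attached at all four points to a fixed connected curve. By the intersection numbers in \cite[Theorem 2.1]{GKM02}, $2F_2$ is a sum of strata of types $3$ and $4$ in enough ways that the summands span $\lambda^\perp$. So the smallest face containing $F_2$ is all of $\lambda^\perp\cap\pEff_1(\Mb{g})$. By \cite{Ale26} and \cite{FM25}, the F-conjecture fails on some $\Mb{g}$. By \cite[Theorem 0.3]{GKM02}, it then fails for a curve in the flag locus, on which $\lambda=0$. For such $g$ this face is not generated by strata.
\end{rmk}

To prove Theorem~\ref{thm:extremal} we first remove rational tails. The next lemma is the argument of \cite{Cho26}, adapted to pseudoeffective classes; compare also \cite[Section 4]{FL16}.

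\begin{lem}\label{lem:tails}
Let $\Gamma$ be obtained from $\Gamma'$ by attaching a rational tail at a leg. Suppose that the tail is a single moving vertex, or that it has no moving vertex and the leg lies on a moving vertex. If $\Delta_{\Gamma'}$ is extremal, then so is $\Delta_\Gamma$.
\end{lem}

\begin{proof}
Let $I$ be the set of markings on the tail, and let $\iota:X_0\times X_1\to\M{g}{n}$ be the gluing map of $\Delta_{0,I}$, where $X_0=\M{0}{I+1}$. Up to a positive factor, $[\Delta_\Gamma]=\iota_*\beta$, where $\beta=\beta_0\times[\Delta_{\Gamma'}]$ and $\beta_0$ is $[X_0]$ or a point. By \cite[Proposition 4.1]{Cho26} and its proof, $L=\kappa+\delta_{0,I}$ is nef, and $\iota^*L$ is pulled back under the map forgetting the node on both factors. By assumption this map contracts $\beta$, so $L^d\cdot\iota_*\beta=0$, where $d=\dim\Delta_\Gamma$.

Let $0\le\alpha\le\iota_*\beta$, so that $L^d\cdot\alpha=0$. A subvariety $Z\not\subset\Delta_{0,I}$ satisfies $L^d\cdot Z\ge\kappa^d\cdot Z$. So in a sequence of effective cycles converging to $\alpha$, the part outside $\Delta_{0,I}$ tends to zero. Hence $\alpha=\iota_*\alpha'$ with $\alpha'\ge0$. The same holds for $\iota_*\beta-\alpha$. Since $\iota_*$ is injective \cite[Proposition 4.2]{Bla22}, we get $\alpha'\le\beta$.

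By \cite{Kee92}, $\nc_*(X_0\times X_1)=\nc_*(X_0)\otimes\nc_*(X_1)$, and products $A$ of ample divisors span $\nc^*(X_0)$. For each such $A$ we have
\[ 0\le\mathrm{pr}_{X_1*}(A\cdot\alpha')\le\mathrm{pr}_{X_1*}(A\cdot\beta). \]
The right side vanishes unless $\deg A=\dim\beta_0$. So $\alpha'=\beta_0\times\alpha_1$ with $0\le\alpha_1\le[\Delta_{\Gamma'}]$, and $\alpha'$ is proportional to $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Suppose that some rational tail contains a moving vertex or is attached to one. A minimal such tail satisfies the assumption of Lemma~\ref{lem:tails}, and we replace it by a leg. The hypotheses of the theorem are preserved, unless we reach a graph with one vertex and no edges, for which the claim is trivial.

So we may assume that there is no such tail. Then $\Gamma$ has no moving rational vertex, it satisfies \eqref{eq:star}, and its coloured graph $G_0$ is admissible. Write $[G_0]=\alpha_1+\alpha_2$ with $\alpha_1,\alpha_2\ge0$. By Theorem~\ref{thm:face}, each $\alpha_i$ is a nonnegative combination of classes $[G]$ with $\mu(G)=\mu(G_0)$. By Proposition~\ref{prop:indep}, only $G_0$ occurs.
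\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We first give an example with $m-2$ markings. Let $S_1$ be the set of all pairs in $\{1,\dots,m\}$ except $\{1,2\}$ and $\{3,4\}$. Let $S_2$ be its image under the transposition $(23)$. Every pair lies in $S_1$ or in $S_2$. A \emph{choice} $o$ for $S_k$ selects an element $o(s)$ of each $s\in S_k$. Fix reference choices for $S_1$ and $S_2$ which correspond under $(23)$. The parity of a choice is the parity of the number of pairs at which it differs from the reference.

For $a,b\in\Z/2$, define a coloured graph $G_{ab}$ as follows.
\begin{itemize}
\item A moving vertex of type $(0,m)$ is joined to fixed rational vertices $f_1,\dots,f_m$.
\item For $i\ne2,3$, the vertex $f_i$ carries a marking $i$.
\item For each choice $o$ of parity $a$ for $S_1$, and each choice $o$ of parity $b$ for $S_2$, there is a moving vertex $y_o$ of genus $2$. It has one edge to $f_{o(s)}$ for each pair $s$.
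\end{itemize}
The transposition $(23)$ gives $G_{01}\cong G_{10}$.

\medskip
\textbf{Step 1.} $[G_{00}]+[G_{11}]=2[G_{01}]$.

Remove the vertices $y_o$ from $G_{00}$. This leaves a genus zero graph whose legs are the markings and the pairs $(o,s)$ with $o$ even. For $t=(t_1,t_2)\in(\Z/2)^{S_1}\times(\Z/2)^{S_2}$, modify this graph by moving the leg $(o,s)$ to the other element of $s$ whenever the corresponding coordinate of $t$ is $1$. Let $X_t$ be the class of the result. Gluing the genus $2$ factors back turns $X_t$ into $[G_{|t_1||t_2|}]$, where $|\cdot|$ is the sum of the coordinates. So it suffices to show that $\sum_t(-1)^{|t|}X_t=0$.

By \cite{Kee92}, we can test this on the strata $\Delta_\tau$, where $\tau$ is a tree with $m-2$ vertices. Such a stratum is a product of boundary divisors. Pulling these back to $\M{0}{m}$ shows that $X_t\cdot\Delta_\tau=0$ unless, for each $i$, all legs of $f_i$ lie on one vertex $c(i)$ of $\tau$. In that case we say that $c$ is \emph{compatible} with $t$, and the intersection number depends only on $c$ and the unlabelled tree. Now $c$ is constant on some pair $s$. Changing a coordinate of $t$ indexed by $s$ does not affect compatibility, and it reverses the sign. So the terms belonging to each $c$ cancel.

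\medskip
\textbf{Step 2.} $[G_{00}]\ne[G_{10}]$.

Suppose that these classes are equal. Apply Lemma~\ref{lem:extract} repeatedly to remove all the vertices $y_o$. Let $\Pi$ be the group of permutations of the legs $(o,s)$ which preserve their partition into blocks according to $o$. We obtain
\begin{equation}\label{eq:sym}
\sum_{\pi\in\Pi}\sum_{t_1}(-1)^{|t_1|}\,\pi X_{(t_1,0)}=0.
\end{equation}
Let $c_0$ be the map with fibres $\{1,2\},\{3,4\},\{5\},\dots,\{m\}$. Let $\tau$ be the star on these fibres with centre $\{1,2\}$, with legs placed so that $c_0$ is compatible with $t=0$. Intersect \eqref{eq:sym} with $\Delta_\tau$.

As in Step 1, the terms cancel for each $c$ which is constant on a pair in $S_1$. Any other $c$ has the same fibres as $c_0$, and then the markings force $c=c_0$. The intersection number for $c_0$ is
\[ \int_{\M{0}{m}}\delta_{0,\{3,4\}}\prod_{i\ge5}(-\psi_i)=\pm(m-4)!\ne0. \]
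The term $\pi=1$, $t_1=0$ contributes. So some term with $|t_1|$ odd must contribute too.

Attach to each $y_o$ the monomial $\prod_sz_{c_0(o(s))}$. The odd term shows that $G_{00}$ and $G_{10}$ have the same multiset of monomials. Hence the even and the odd choices for $S_1$ give the same multiset, which means that
\[ \prod_{\{i,j\}\in S_1}\bigl(z_{c_0(i)}-z_{c_0(j)}\bigr)=0. \]
This is false, as $c_0$ is not constant on any pair in $S_1$.

\medskip
\textbf{Step 3.} \emph{Conclusion.}

The classes $[G_{00}]$ and $[G_{01}]=[G_{10}]$ have the same $\kappa$-degree, since their moving vertices have the same types. By Step 2 they are not proportional. By Step 1, $[G_{01}]$ does not span an extremal ray of the effective cone.

Finally, replace the markings by moving tails of distinct genera greater than $2$. This reaches every sufficiently large $g$. The relation of Step 1 persists. So does Step 2, because Lemma~\ref{lem:extract} removes these tails one at a time.
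\end{proof}

\end{document}
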